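\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}
\def\ot{\otimes}\def\a{\alpha}\def\la{\lambda}\def\La{\Lambda}
\def\S{\Sigma}\def\e{\epsilon}\def\p{\partial}
\def\g{\mathfrak{g}}\def\k{\mathfrak{k}}\def\h{\mathfrak{h}}\def\z{\mathfrak{z}}
\def\gl{\mathfrak{gl}}\def\fsl{\mathfrak{sl}}\def\osp{\mathfrak{osp}}
\def\CC{\mathcal{C}}\def\DD{\mathcal{D}}\def\EE{\mathcal{E}}
\def\HH{\mathcal{H}}\def\Sk{\mathcal{S}}
\def\id{\mathrm{id}}\def\End{\mathrm{End}}\def\RT{\mathrm{RT}}
\def\tp{\mathrm{top}}\def\hf{\mathsf{h}}
\def\lev{\overleftarrow{\mathrm{ev}}}\def\rev{\overrightarrow{\mathrm{ev}}}
\def\lcoev{\overleftarrow{\mathrm{coev}}}\def\rcoev{\overrightarrow{\mathrm{coev}}}

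\title[Murasugi sums and type I Links-Gould invariants]{Murasugi sums and the top coefficients of all colored Links-Gould invariants of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the top coefficient of the Links-Gould invariant of $\gl(m|n)$ or $\osp(2|2n)$ is multiplicative under Murasugi sum. For all other typical colors this fails, and we find the law that replaces it: the top coefficients of all colors are evaluations of a single skein in the complement of the Seifert surface, and this skein is multiplicative. It follows that the top coefficient of a fibred link is an explicit monomial times a quantum invariant of the even subalgebra, which for $\fsl(2|1)$ is the colored Jones polynomial. The same proof gives multiplicativity for ADO invariants along disconnected surfaces and, at odd roots of unity, in non-simply-laced types.
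\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Lie superalgebra of type I, by which we mean $\gl(m|n)$ with $m,n\geq 1$ or $\osp(2|2n)$. Write $d$ for the number of its odd positive roots and $\k$ for the semisimple part of its even subalgebra. Every simple $\k$-module $W$ gives a family of Kac modules $V_a(W)$, $a\in\C$, over $U_q(\g)$. Up to tensoring with one-dimensional modules, these families contain all typical modules \cite{Kac}. The Reshetikhin-Turaev construction turns each family into an invariant $LG^{\g}(L,W)$ of oriented links, which is a Laurent polynomial in $q^a$ \cite{GP1}. For $\g=\gl(m|n)$ and trivial $W$ this is the invariant $LG^{m,n}$ of \cite{DIL}, and $LG^{2,1}$ is the original polynomial of Links and Gould \cite{LG}.
\medskip

The parameter $a$ sees Seifert surfaces. A genus bound was found for $LG^{2,1}$ by Kohli and Tahar \cite{KT} and for general $\g$ and $W$ by Garoufalidis and L\'opez Neumann \cite{GLN}. The coefficient of $LG^{2,1}$ at this bound is multiplicative under plumbing, by L\'opez Neumann and van der Veen \cite{LNV2}, and under every Murasugi sum, by Anghel, L\'opez Neumann and van der Veen \cite{ALV}. The latter paper treats only this superalgebra, and it points out that multiplicativity breaks down for the higher colors.
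\medskip

Here we treat every $\g$ and every $W$. A \emph{Seifert surface} is a compact oriented surface in $S^3$ without closed components; it may be disconnected. It is a \emph{Murasugi sum} $\S=\S_1*\S_2$ if $S^3$ is the union of two balls $B_1,B_2$ with common boundary, $\S_i=\S\cap B_i$ is a Seifert surface, and $\S_1\cap\S_2$ is a $2k$-gon $D$ whose sides alternate between arcs of $\p\S_1$ that are properly embedded in $\S_2$ and arcs of $\p\S_2$ that are properly embedded in $\S_1$.

\begin{Theorem}\label{thm:mult}
Let $\g$ be of type I and let $W$ be a simple $\k$-module. The identity
$$\tp(\S_1*\S_2,W)=\tp(\S_1,W)\cdot\tp(\S_2,W)$$
holds for all Murasugi sums if and only if $W$ is trivial.
\end{Theorem}

The notation is as follows. The exponent of $q^a$ in $LG^{\g}(\p\S,W)$ is at most $d(1-\chi(\S))$ (see \cite{GLN} or Proposition \ref{prop:seifert}), and we put
$$\tp(\S,W):=\text{ coefficient of }q^{ad(1-\chi(\S))}\text{ in }LG^{\g}(\p\S,W).$$
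This vanishes unless $\S$ has minimal genus, in the sense of maximal $\chi$, and in that case it depends only on the link. Murasugi sums of minimal genus surfaces have minimal genus \cite{Ga}, so Theorem \ref{thm:mult} is also a statement about links. The theorem of \cite{ALV} is the case $\g=\gl(2|1)$, $W=\C$; the coefficient used there is $q^{\chi(\S)-1}\tp(\S,\C)$.
\medskip

Our main result says what happens for nontrivial $W$. Let $\EE$ be the ribbon category of finite-dimensional $U_q(\k)$-modules (see Subsection \ref{subs:even}), and let $\langle\Gamma\rangle$ be the invariant of a closed $\EE$-colored ribbon graph $\Gamma\subset S^3$. Consider linear combinations $w$ of such graphs in $S^3\setminus\S$. We identify $w$ and $w'$ if $\langle w\cup s\rangle=\langle w'\cup s\rangle$ for every graph $s$ lying flat in $\S$, and we call the resulting vector space $\Sk(\S)$. It is a quotient of the $\k$-skein module of $S^3\setminus \S$. Let $(\p\S)_W$ be the boundary of $\S$, pushed into $\S$ and colored by $W$.

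\begin{Theorem}\label{thm:skein}
Let $\g$ be of type I. There is an isotopy invariant $\omega(\S)\in\Sk(\S)$ of Seifert surfaces with the following properties.
\begin{enumerate}
\item[(a)] For every simple $\k$-module $W$,
$$\tp(\S,W)=\frac{\langle\omega(\S)\cup(\p\S)_W\rangle}{\dim_qW}.$$
\item[(b)] If $\S=\S_1*\S_2$ and $w_i\subset \mathrm{int}(B_i)\setminus\S_i$ represents $\omega(\S_i)$ for $i=1,2$, then $w_1\cup w_2$ represents $\omega(\S)$.
\end{enumerate}
\end{Theorem}

Representatives as in (b) always exist, because the other ball can be shrunk to a collar of $D$. So the skein is multiplicative, while the number $\tp(\S,W)$ also depends on how $\p\S$ passes between the two balls. We do not claim that $\omega(\S)$ is well defined in the skein module itself.
\medskip

By a theorem of Giroux and Goodman \cite{GG}, every fibre surface $\S\subset S^3$ is obtained from a disk by plumbing and deplumbing Hopf bands. The number $\kappa(\S)$ of negative bands plumbed, minus the number deplumbed, is the Hopf invariant (or enhanced Milnor number) of the fibration \cite{NR,GG}. Let $J^{\k}(L,W)$ be the quantum $\k$-invariant of $L$ colored by $W$, taken with writhe zero and normalized to be $1$ on the unknot.

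\begin{Theorem}\label{thm:fibred}
Let $L$ be a fibred link with fibre $\S$. Then $\omega(\S)=\eta^{\kappa(\S)}\cdot\emptyset$, and for every simple $\k$-module $W$
$$\tp(\S,W)=\eta^{\kappa(\S)}\cdot J^{\k}(L,W).$$
Here $\eta=(-1)^{mn}q^{mn(m-n)}$ for $\gl(m|n)$ and $\eta=q^{-4n^2}$ for $\osp(2|2n)$.
\end{Theorem}

In particular every $LG^{m,n}$ is monic on fibred links. For $LG^{2,1}$ this recovers \cite[Corollary 1]{LNV2}, where $q$ is our $q^{-1}$. For $\g=\gl(2|1)$, $\dim W=N$ and $p=q^{2a+1}$, the theorem says that the coefficient of $p^{1-\chi(\S)}$ is $q^{2\kappa(\S)+\chi(\S)-1}$ times the $N$-th colored Jones polynomial of $L$. This gives a sequence of obstructions to fibredness, and it explains the failure of monicity seen in \cite{ALV}. It can be tested on the values in \cite{GL} of the polynomial $V_2$, which corresponds to $N=2$. For the torus knots $T(2,3)$ and $T(2,5)$ the leading coefficients listed there are, in the variable $Q=q^{-2}$ and up to mirror image,
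$$Q\,(Q+Q^3-Q^4)\qquad\text{and}\qquad Q^2\,(Q^2+Q^4-Q^5+Q^6-Q^7).$$
The factors in parentheses are the Jones polynomials, as predicted.
\medskip

The proof also applies to quantum groups at roots of unity. In \cite{LNV3}, multiplicativity is proved for the ADO invariants of Lie algebras of type ADE along connected surfaces. Disconnected surfaces and the other types are left open there.

\begin{Theorem}\label{thm:ado}
Let $\g$ be a simple complex Lie algebra and $r\geq 3$. If $\g$ is not of type ADE, assume that $r$ is odd, and prime to $3$ in type $G_2$. Then the top coefficient of the $r$-th ADO invariant of $\g$, defined in Section \ref{sec:inv}, is multiplicative under Murasugi sums of arbitrary Seifert surfaces.
\end{Theorem}

We take from \cite{LNV1,GLN} the idea of coloring the bands of $\S$ by $X=V\ot V^*$, on which the quantum group acts polynomially in $t=q^{-2a}$. The arguments of \cite{ALV,LNV3} then isolate the highest power of $t$ with a PBW basis and a cutting lemma, which in \cite{ALV} is checked by computer. We set $t=0$ instead. The resulting cutting lemma is a different identity, and it follows from the fact that the twist of $V$ is a scalar. The rest resembles the classical proof with block triangular Seifert matrices: degree can only flow from one summand to the other, so none flows at all.

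The degeneration at $t=0$ has well-known relatives. Our module $\La$ is a version of Kashiwara's $q$-boson module \cite{Kas}, and the four-fold factorization of a crossing in Lemma \ref{lem:omega} is a version of Kashaev's for Heisenberg doubles \cite{Ka}. Lemma \ref{lem:half} is close to the asymptotics of fusion operators in \cite{EV}, and $Z\mapsto X(Z)$ is akin to the Frobenius monoidal functors of \cite{FLP}. We use no results from these four papers. Finally, Chrisman, Harper, Kohli and Tahar \cite{CHKT} have given another proof for $LG^{2,1}$ and sums along Seifert circles. They also report that W.~Ballinger has announced a family of state models containing $LG^{2,1}$, with which he plans to prove multiplicativity and monicity. We have not seen that work.

\subsection{Plan of the paper}
Section \ref{sec:alg} lists the standard facts about quantum groups that we use and introduces an auxiliary category. Section \ref{sec:inv} defines the link invariants. All four theorems are proved in Section \ref{sec:proof}.

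\section{Quantized Lie superalgebras}\label{sec:alg}

Vector spaces are complex super-vector spaces, morphisms are even, and the Koszul sign rule is understood. We fix a logarithm of $q$, so that $q^z$ is defined for $z\in\C$.

\subsection{Root data}
We treat two settings at once. In each, $\h^*$ has a nondegenerate symmetric form, and the simple roots $\a_i$ are indexed by a set $I=I_0\sqcup I_1$.
\medskip

\noindent\textbf{(S)} The superalgebra $\g$ is of type I and $q$ is transcendental. The space $\h^*$ has the usual orthogonal basis with $(\varepsilon_i,\varepsilon_i)=1$ and $(\delta_j,\delta_j)=-1$. The odd positive roots are the $\varepsilon_i-\delta_j$ for $\gl(m|n)$ and the $\varepsilon_1\pm\delta_j$ for $\osp(2|2n)$. We use the distinguished simple roots, and $I_1$ consists of the index of the only odd one. Put $\zeta=\sum_i\varepsilon_i$ and $\varpi=2\rho=2\rho_{\bar0}-2\rho_{\bar1}$. The weight $\rho_{\bar1}$ is orthogonal to all even roots.
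\medskip

\noindent\textbf{(R)} The Lie algebra $\g$ and the integer $r$ are as in Theorem \ref{thm:ado}, short roots have square length $2$, and $q=e^{2\pi i/r}$. Put $I_1=I$, $r'=r/\gcd(r,2)$ and $\varpi=(1-r')2\rho$. Define $\zeta$ by $(\zeta,\a_i)=1$ for all $i$.
\medskip

In both settings $(\zeta,\a_i)$ is $0$ on $I_0$ and $1$ on $I_1$. The \emph{degree} of a weight $\nu$ is $(\zeta,\nu)$. We put $d=-(\zeta,\varpi)$, which in (S) is the number of odd positive roots, and
$$\z=\{\la\in\h^*\ :\ (\la,\a_i)=0\text{ for all }i\in I_0\}.$$

\subsection{The quantum group}
The Hopf superalgebra $U$ has generators $E_i,F_i,K_i^{\pm1}$, of weights $\a_i,-\a_i,0$, and $E_i,F_i$ have the parity of $\a_i$. The $K_i$ commute, and conjugation by $K_i$ multiplies an element of weight $\nu$ by $q^{(\a_i,\nu)}$. Moreover
$$[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad \Delta E_i=E_i\ot K_i+1\ot E_i,\qquad \Delta F_i=F_i\ot1+K_i^{-1}\ot F_i,$$
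and $\Delta K_i=K_i\ot K_i$. Here $q_i=q^{(\a_i,\a_i)/2}$ for even $\a_i$ and $q_i=q$ for odd $\a_i$. There are further homogeneous relations among the $E_i$ and among the $F_i$, whose form will not matter. In (S) they are Yamane's \cite{Ya}, and in (R) they are those of the restricted quantum group \cite{GP2,Ru}.

Let $U^+$ and $U^-$ be generated by the $E_i$ and by the $F_i$. Let $U_0$ be generated by all $K_i^{\pm1}$ and by the $E_i,F_i$ with $i\in I_0$, and let $P^{\pm}$ be generated by $U_0$ and $U^{\pm}$. The algebras $U_0$ and $P^\pm$ are Hopf subalgebras. A $U_0$-module can be \emph{inflated} to $P^+$ and to $P^-$ by letting $E_i,F_i$ act by zero for $i\in I_1$.

A \emph{weight module} is a finite-dimensional $\h^*$-graded module whose weights are integral with respect to the $\a_i$, $i\in I_0$, and on which $K_i$ acts as $K_{\a_i}$. Here $K_\gamma$ denotes multiplication by $q^{(\gamma,\nu)}$ in weight $\nu$. Morphisms preserve weights. Let $\CC$ and $\CC_0$ be the categories of weight modules over $U$ and $U_0$. For $\la\in\z$, let $\C_\la\in\CC_0$ be the even line of weight $\la$.

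\subsection{Kac modules}
We need two consequences of the PBW theorem (see \cite{Ya,GLN} for (S) and \cite{GP2,Ru} for (R)).
\begin{enumerate}
\item[(K1)] For $Z\in\CC_0$, the natural map $P^-\ot_{U_0}Z\to U\ot_{P^+}Z$ is bijective.
\item[(K2)] The module $P^{\pm}\ot_{U_0}\C$ is finite-dimensional. Its degrees lie between $0$ and $\pm d$, and its parts of degree $0$ and $\pm d$ are lines. In (S) its supercharacter is $\prod_\beta(1-e^{\pm\beta})$, where $\beta$ runs over the odd positive roots.
\end{enumerate}
Write $v_0=1\ot1\in P^{\pm}\ot_{U_0}\C$. As for any Hopf subalgebra, $u\ot z\mapsto\Delta(u)(v_0\ot z)$ is an isomorphism of $P^\pm$-modules
\begin{equation}\label{eq:tensor}
P^{\pm}\ot_{U_0}Z\cong(P^{\pm}\ot_{U_0}\C)\ot Z,
\end{equation}
where $Z$ is inflated on the right. For $W\in\CC_0$ and $\la\in\z$ put
$$V_\la(W)=U\ot_{P^+}(W\ot\C_\la).$$
If $W$ is simple, this is generated by its highest weight line, so its endomorphisms are scalars. In (S) we write $V_a(W)=V_{a\zeta}(W)$.

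\subsection{Braiding and ribbon structure}
The category $\CC$ is ribbon (see \cite{Ya,GP1,GLN} for (S) and \cite{GP2,Ru} for (R)). Its braiding is
\begin{equation}\label{eq:braid}
c_{M,N}=\tau\circ\HH\circ\Theta.
\end{equation}
Here $\tau$ is the super-flip, $\HH$ multiplies a tensor of vectors of weights $\nu,\nu'$ by $q^{(\nu,\nu')}$, and $\Theta=\sum_\nu\Theta_\nu$ with $\Theta_\nu\in U^+_\nu\ot U^-_{-\nu}$ and $\Theta_0=1\ot1$. The operator $\HH\Theta$ satisfies the axioms of a universal $R$-matrix. Once $\HH$ is cancelled, these are identities in $U^{\ot2}$ and $U^{\ot3}$, weight by weight. We draw $c_{M,N}$ as a positive crossing, read upwards, with $M$ passing over $N$.

The left duality maps $\lev_M:M^*\ot M\to\C$ and $\lcoev_M:\C\to M\ot M^*$ are the usual ones. The right duality maps $\rev_M$ and $\rcoev_M$ are the usual ones composed with $K_{\varpi}$ and $K_\varpi^{-1}$ on $M$. The twist $\theta$ satisfies $\rev_M=\lev_M\circ c_{M,M^*}\circ(\theta_M\ot\id)$. In (S) it acts on a module of highest weight $\nu$ by $q^{(\nu,\nu+2\rho)}$.

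\subsection{The even subalgebra}\label{subs:even}
The terms $\Theta_\nu$ with $\nu$ of degree zero form the quasi-$R$-matrix of $U_0$. Keeping only these in \eqref{eq:braid} gives a braiding $c^0$ of $\CC_0$. It makes $\CC_0$ a ribbon category, with pivot $K_{2\rho_{\bar0}}$ in (S) and with trivial pivot in (R).

Let $\EE\subset\CC_0$ consist of the purely even modules whose weights lie in the span of the $\a_i$, $i\in I_0$. All these weights have degree zero, and $K_\varpi$ agrees on $\EE$ with the pivot of $\CC_0$. In (S), $\EE$ is the usual semisimple ribbon category of $U_q(\k)$, formed with the restriction of the form $(\,,)$. In (R), it is the category of vector spaces. Up to parity, every object of $\CC_0$ is a direct sum of objects $Z\ot\C_\la$ with $Z\in\EE$ and $\la\in\z$. The lines $\C_\la$ braid with $\EE$ by the plain flip.

\subsection{An auxiliary category}
An object of $\DD$ is a weight $U_0$-module together with an extension to a weight $P^+$-module and an extension to a weight $P^-$-module. No compatibility between the two is required. Morphisms commute with both actions. This is a pivotal tensor category with pivot $K_\varpi$. It contains $\CC$ as a full pivotal subcategory, and it contains $\CC_0$ by inflation.

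For $M,N\in\DD$, formula \eqref{eq:braid} still defines a linear isomorphism $c_{M,N}$. It need not be a morphism of $\DD$, but it has the following properties.
\begin{enumerate}
\item[(B1)] It is $U_0$-linear and satisfies the two hexagon identities.
\item[(B2)] It is natural for $P^+$-linear maps in $M$ and for $P^-$-linear maps in $N$.
\item[(B3)] It equals $c^0_{M,N}$ if $M$ or $N$ is inflated.
\end{enumerate}
Indeed, (B2) and (B3) are clear from the shape of $\Theta$. The identities for $\Theta$ that express (B1) involve only $P^+$ on the overcrossing strands and only $P^-$ on the undercrossing ones.

\section{The link invariants}\label{sec:inv}

We write $\RT$ for the Reshetikhin-Turaev functor of a ribbon category \cite{RT,Tu}. Let $L$ be a framed oriented link with components $L_1,\dots,L_\ell$. Fix $\la\in\z$ and simple objects $W_1,\dots,W_\ell$ of $\EE$, color $L_j$ by $V_\la(W_j)$, and cut $L_1$ open. The resulting $(1,1)$-tangle acts on $V_\la(W_1)$ by a scalar, which we denote by $J_\la(L;W_1,\dots,W_\ell)$. A Seifert surface gives its boundary a framing of total writhe zero, and we always use this framing.

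In (S) we define $LG^{\g}(L,W)=J_{a\zeta}(L;W,\dots,W)$. In (R), the $r$-th ADO invariant is $J_\la(L;\C,\dots,\C)$. These invariants are known not to depend on the component that is cut (see \cite{GP1,DIL,LNV3}). For the top coefficients, which are all we need, this also follows from Lemma \ref{lem:base} and Proposition \ref{prop:seifert}.

For $i\in I_1$ put $t_i=q^{-2(\la,\a_i)}$. As $\la$ runs over $\z$, the tuple $t=(t_i)$ runs over $(\C^\times)^{I_1}$. We shall prove that for every Seifert surface $\S$ there is a polynomial $\Pi$ with
\begin{equation}\label{eq:Pi}
J_\la(\p\S;W_1,\dots,W_\ell)=q^{-(1-\chi(\S))(\la,\varpi)}\,\Pi(t).
\end{equation}
When all $W_j$ equal $W$, we put $\tp(\S,W)=\Pi(0)$. In (S) the prefactor is $q^{ad(1-\chi(\S))}$ and $t=q^{-2a}$, so this is the definition of the introduction. In (R), $\tp(\S,\C)$ is the coefficient of $q^{(1-\chi(\S))(r'-1)(\la,2\rho)}$. This is the top coefficient meant in Theorem \ref{thm:ado}, and for connected $\S$ it is the one of \cite{LNV3}.

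\section{Proof of the main theorems}\label{sec:proof}

The argument has four steps. Until Subsection \ref{subs:fibred} it applies to (S) and (R) alike.
\begin{enumerate}
\item At $t=0$, the module $V_\la(W)\ot V_\la(W')^*$ becomes $\La\ot W\ot W'^*\ot\La^*$, with $\La$ independent of $W$ and $W'$.
\item Coloring bands by such modules gives an invariant $\varphi_\S(s)$ of graphs $s$ in $\S$. It contains the top coefficients, and it is represented by a skein $\omega(\S)$.
\item The cutting lemma shows that interleaving the legs of two surfaces commutes with taking the matrix coefficient at $v_0$ (Proposition \ref{prop:main}). This gives Theorems \ref{thm:skein} and \ref{thm:ado}.
\item A computation for the Hopf bands gives Theorems \ref{thm:fibred} and \ref{thm:mult}.
\end{enumerate}

\subsection{The modules $X(Z)$}
For $W\in\EE$, consider the object $V_\la(W)\ot\C_{-\la}$ of $\DD$. By (K1) and \eqref{eq:tensor}, as a $P^-$-module it is $(P^-\ot_{U_0}\C)\ot W$, which does not depend on $\la$. We always use this identification.

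\begin{lemma}\label{lem:limit}
For $i\in I_1$, the action of $E_i$ on $V_\la(W)\ot\C_{-\la}$ depends on $\la$ only through $t_i$, and it does so polynomially. Hence these objects extend to a polynomial family $M_t(W)\in\DD$, $t\in\C^{I_1}$. If $\La:=M_0(\C)$, then $M_0(W)=\La\ot W$ in $\DD$.
\end{lemma}

\begin{proof}
Tensoring on the right with $\C_{-\la}$ multiplies $E_i$ and $K_i$ by $q^{-(\la,\a_i)}$ and does not change the $F_j$. So on $V_\la(W)\ot\C_{-\la}$ we have, for $i\in I_1$ and $j\in I$,
\begin{equation}\label{eq:boson}
E_i(v_0\ot W)=0,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-t_iK_i^{-1}}{q_i-q_i^{-1}}.
\end{equation}
The $F_j$ generate the whole space from $v_0\ot W$. Therefore \eqref{eq:boson} determines $E_i$ and shows that it is an affine function of $t_i$. The relations of $P^+$ and the equations \eqref{eq:boson} are polynomial in $t$ and hold on $(\C^\times)^{I_1}$, so they hold for all $t$.

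On $\La\ot W$, the generator $E_i$ acts as $E_i\ot K_i$, which kills $v_0\ot W$. This operator commutes with $K_j^{-1}\ot F_j$. Its bracket with $F_j\ot1$ is $\delta_{ij}(K_i\ot K_i)/(q_i-q_i^{-1})$. So it satisfies \eqref{eq:boson} at $t=0$, and it must be the action of $E_i$ on $M_0(W)$.
\end{proof}

Since $V_\la(W)=M_t(W)\ot\C_\la$, we have
\begin{equation}\label{eq:X}
V_\la(W)\ot V_\la(W')^*=M_t(W)\ot M_t(W')^*.
\end{equation}
The left side is a $U$-module, so by polynomiality the right side is a $U$-module for all $t$. At $t=0$ we conclude that
$$X(Z):=\La\ot Z\ot\La^*$$
belongs to $\CC$ for every $Z\in\EE$, and that \eqref{eq:X} specializes to $X(W\ot W'^*)$. Applying $\lev_\La$ between consecutive factors gives morphisms of $\CC$
$$\mu:X(Z_1)\ot\dots\ot X(Z_k)\to X(Z_1\ot\dots\ot Z_k).$$

The degree zero part of $\La$ is $\C v_0$, and all other degrees are negative. So the inclusion $\iota:\C\to\La$ of $v_0$ and its transpose $\iota^*:\La^*\to\C$ are $P^+$-linear, while the projection $\pi=v_0^*:\La\to\C$ is $P^-$-linear. We put
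$$\e=\pi\ot\id_Z\ot\iota^*:X(Z)\to Z.$$
This map is $U_0$-linear and natural in $Z$. It vanishes in every degree other than zero.

\begin{lemma}[Cutting lemma]\label{lem:cut}
We have $\lev_\La\circ c_{\La,\La^*}=\pi\ot\iota^*$.
\end{lemma}

\begin{proof}
Let $V=V_\la(\C)$ and $M=M_t(\C)$, so that $V=M\ot\C_\la$ and $V^*=\C_{-\la}\ot M^*$. Both sides of the lemma vanish outside weight zero. So take $v\in M$ of weight $-\nu$ and $f\in M^*$ of weight $\nu=\sum_i\nu_i\a_i$, and put $t^\nu=\prod_{i\in I_1}t_i^{\nu_i}=q^{-2(\la,\nu)}$. By (B1) and (B3),
$$c_{V,V^*}(v\ot f)=q^{-(\la,\la)}\,t^{-\nu}\,c_{M,M^*}(v\ot f).$$
Since $\theta_V$ is a scalar, $\lev_V\circ c_{V,V^*}$ is a multiple of $\rev_V$, and hence of $\rev_M$. It follows that
$$\lev_M\circ c_{M,M^*}(v\ot f)=C\,t^{\nu}\,\rev_M(v\ot f),$$
with $C$ independent of $v$ and $f$. As $c_{M,M^*}(v_0\ot v_0^*)=v_0^*\ot v_0$, we get $C=1$. Both sides are now polynomial in $t$. At $t=0$ the factor $t^\nu$ vanishes unless $\nu$ has degree zero, that is, unless $v\in\C v_0$.
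\end{proof}

Let $\hf_k$ be the positive half twist in the braid group on $k$ strands. Braids act through $c$ on tensor products of modules $X(Z)$, and through $c^0$ on tensor products of objects of $\EE$.

\begin{lemma}\label{lem:half}
On $X(Z_1)\ot\dots\ot X(Z_k)$ we have $\e\circ\mu\circ\hf_k=\hf_k\circ\e^{\ot k}$.
\end{lemma}

\begin{proof}
First let $k=2$, so that $\hf_2=c_{X(Z),X(Z')}$. Consider
$$\iota'=\id\ot\iota^*:X(Z)\to\La\ot Z,\qquad \pi'=\pi\ot\id:X(Z')\to Z'\ot\La^*.$$
The first map is $P^+$-linear and the second is $P^-$-linear. On $X(Z')\ot X(Z)$ we have $\e\mu=(\id\ot\lev_\La\ot\id)(\pi'\ot\iota')$. So (B2) gives
$$\e\mu\hf_2=(\id_{Z'}\ot\lev_\La\ot\id_Z)\circ c_{\La\ot Z,\,Z'\ot\La^*}\circ(\iota'\ot\pi').$$
By (B1) and (B3),
$$c_{\La\ot Z,\,Z'\ot\La^*}=(\id\ot c_{\La,\La^*}\ot\id)(c^0_{\La,Z'}\ot c^0_{Z,\La^*})(\id\ot c^0_{Z,Z'}\ot\id).$$
Lemma \ref{lem:cut} replaces $\lev_\La\circ c_{\La,\La^*}$ by the $U_0$-linear map $\pi\ot\iota^*$. This slides through the two middle crossings, and what remains is $c^0_{Z,Z'}\circ(\e\ot\e)$.

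For $k>2$, the braid $\hf_k$ is $\hf_{k-1}\ot\id$ followed by passing the first $k-1$ strands over the last one. The maps $\mu$ are associative morphisms of $\CC$, so $\mu\hf_k=\mu\circ c\circ(\mu\hf_{k-1}\ot\id)$. Apply the case $k=2$ and induction.
\end{proof}

The next lemma is only needed to dispose of base points.

\begin{lemma}\label{lem:ambi}
For every $f\in\End_{\CC}(X(\C))$ there is $\gamma\in\C$ with $f\circ\lcoev_\La=\gamma\,\lcoev_\La$ and $\rev_\La\circ f=\gamma\,\rev_\La$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:cut} gives $\lev_\La=(\pi\ot\iota^*)\circ c_{\La,\La^*}^{-1}$. Hence for every nonzero weight vector $v\in\La$ there is $u\in U^+$ with $\pi(uv)\neq0$. So a $P^+$-endomorphism of $\La$ is determined by its composite with $\pi$, which is a multiple of $\pi$. Thus $\End_{P^+}(\La)=\C$. Also $\End_{P^-}(\La)=\C$, because $v_0$ generates $\La$ over $P^-$.

Let $v_-$ span the part of $\La$ of degree $-d$. Then $x=v_-\ot v_0^*$ spans the part of $X(\C)$ of degree $-d$, so $f(x)=\gamma x$ for some $\gamma$. Choose $u\in U^+$, of weight opposite to that of $v_-$, with $\pi(uv_-)\neq0$. The vector $ux$ has weight zero, and it is nonzero because $\e(ux)=\pi(uv_-)$. The module $P^+x$ is a quotient of $P^+\ot_{U_0}\C x$. By (K2) and \eqref{eq:tensor}, it has no positive degrees and its degree zero part is $\C ux$. So $ux$ is $P^+$-invariant, and it is therefore a nonzero multiple of $\lcoev_\La(1)$. Since $f(ux)=\gamma ux$, the first identity follows.

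Dually, let $x^*\in X(\C)^*$ be the coefficient of $x$, so that $x^*f=\gamma x^*$. Choose $u'\in U^-$ with $u'v_0=v_-$. The functional $x^*\circ u'$ has weight zero and lies in $P^-x^*$, so it is $P^-$-invariant by the same argument. It takes the value $1$ on $v_0\ot v_0^*$. Hence it is a nonzero multiple of $\rev_\La$, and the second identity follows.
\end{proof}

\subsection{Seifert surface formula}
A \emph{surface tangle} $T$ is a compact oriented surface in $\R^2\times[0,1]$, without closed components, that meets the top and bottom in standard intervals, its \emph{legs}. We always turn towards the reader the side on which the boundary runs clockwise. By thickening a spine, we can isotope $T$ to a \emph{diagram}: a composite of tensor products of crossings of two strips and of flat pieces. The flat pieces are a vertical strip, the birth or death of a strip, the merging of two strips, and the splitting of one.

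A \emph{net} $s$ on $T$ is an $\EE$-colored ribbon graph lying flat in $T$. It may end on the legs, and otherwise it avoids $\p T$. It is \emph{closed} if it has no ends. After an isotopy in $T$, it consists of parallel strands in the two strips of each crossing.

We evaluate such a diagram as follows. A strip carrying strands of total color $Z$ is assigned $X(Z)$. A flat piece, with its part of $s$ and with its boundary colored by $\La$, is a planar diagram in $\DD$. It defines a morphism between tensor products of modules $X(Z)$, and this is a morphism of $\CC$ because $\CC$ is full in $\DD$. A crossing is assigned the braiding of $\CC$ or its inverse. Let $\Phi(T,s)$ be the composite.

\begin{lemma}\label{lem:inv}
The morphism $\Phi(T,s)$ depends only on the isotopy class of $(T,s)$ relative to the legs.
\end{lemma}

\begin{proof}
A \emph{cut system} is a finite family of disjoint proper arcs that cut $T$ into disks, miss the legs and the coupons of $s$, and are transverse to the strands of $s$. It makes $T$ a $\CC$-colored ribbon graph. A neighborhood of an arc is a band colored by $X(Z)$, where $Z$ is the total color of the strands crossing the arc. Each remaining disk is a coupon, colored by its value as a planar diagram in $\DD$.

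This requires a direction for each band, and a top and bottom for each coupon. Changing these choices replaces $X(Z)$ by $X(Z^*)\cong X(Z)^*$, or bends the legs of a coupon with the duality maps of $\DD$, which are those of $\CC$. So the value of $\RT$ on the graph does not depend on them. It is an isotopy invariant of $(T,s)$ together with the cut system. It equals $\Phi(T,s)$ for the system of horizontal arcs between the layers of a diagram.

Adding an arc to a cut system splits a coupon into two coupons whose composite is the original one, so it does not change the value. It remains to connect any two cut systems $\mathcal A,\mathcal A'$ by adding and removing arcs, which is done by the usual surgery (cf.\ \cite{Ha}). Put the systems in general position. If they are disjoint, pass through their union. Otherwise, follow an arc of $\mathcal A'$ from an endpoint to its first intersection with an arc $\gamma\in\mathcal A$. Surgery of $\gamma$ along this segment gives two arcs $\gamma_1,\gamma_2$ disjoint from $\mathcal A$, which we add. Now one side of $\gamma$ faces the hexagon bounded by $\gamma,\gamma_1,\gamma_2$, and the other side faces a different disk. So $\gamma$ can be removed. This lowers the number of intersections with $\mathcal A'$.
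\end{proof}

A Seifert surface $\S$ with a base point on its boundary is the same as a surface tangle with a single leg at the top. For a closed net $s$ on $\S$ we define
$$\varphi_\S(s)=\e\circ\Phi(\S,s)\in\C.$$

\begin{lemma}\label{lem:base}
The number $\varphi_\S(s)$ does not depend on the base point.
\end{lemma}

\begin{proof}
Given two base points, open $\S$ at both, with one leg at the top and one at the bottom. This gives an endomorphism $f$ of $X(\C)$. Let $\gamma$ be as in Lemma \ref{lem:ambi}. Closing the bottom leg gives $\gamma\,\lcoev_\La$. Closing the top leg gives $\gamma\,\rev_\La$, which becomes $\gamma\,\lcoev_\La$ when the remaining leg is bent up. As $\e\circ\lcoev_\La=1$, both base points give the value $\gamma$.
\end{proof}

\begin{proposition}\label{prop:seifert}
Equation \eqref{eq:Pi} holds for a polynomial $\Pi$. If $s$ is the net parallel to $\p\S$ whose $j$-th component is colored by $W_j$, then
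$$\dim_q(W_1)\cdot\Pi(0)=\varphi_\S(s).$$
\end{proposition}

\begin{proof}
Take a diagram of $\S$ with its leg on $L_1$. Its boundary is a tangle with value $J_\la\cdot\lcoev_{V_\la(W_1)}$, where $J_\la$ is the left side of \eqref{eq:Pi}. We compute this value piece by piece, using the identification \eqref{eq:X} on each strip.

A crossing of strips is the braiding of two modules \eqref{eq:X}, or its inverse. It is polynomial in $t$, because the weights of these modules do not depend on $\la$. A birth or a merge is a left duality map of some $M_t(W_j)$. A death is $q^{(\la,\varpi)}\rev_{M_t(W_j)}$, and a split is given by $q^{-(\la,\varpi)}\rcoev_{M_t(W_j)}$. The matrices of the duality maps of $M_t(W_j)$ are constant. Reading the diagram from the top down, we find
$$\chi(\S)=1+\#\{\text{deaths}\}-\#\{\text{splits}\}.$$
So the scalar factors multiply to $q^{-(1-\chi(\S))(\la,\varpi)}$, and \eqref{eq:Pi} follows.

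At $t=0$, Lemma \ref{lem:limit} turns each boundary strand into a strand colored by $\La$, with a parallel strand colored by $W_j$ on the side of the surface. Thus $\Phi(\S,s_o)=\Pi(0)\,\lcoev_{\La\ot W_1}$, where $s_o$ is $s$ opened at the leg. Close the net with $\rev_{W_1}$ and apply $\e$.
\end{proof}

\begin{lemma}\label{lem:omega}
There is a linear combination $w$ of $\EE$-colored ribbon graphs in $S^3\setminus\S$ such that $\varphi_\S(s)=\langle w\cup s\rangle$ for every closed net $s$ on $\S$.
\end{lemma}

\begin{proof}
Fix a diagram of $\S$. By (B1), the braiding of $\La\ot Z\ot\La^*$ with $\La\ot Z'\ot\La^*$ is a composite of nine crossings. The five that involve $Z$ or $Z'$ are braidings of $\CC_0$, by (B3). The other four sit at the corners of the square where the strips overlap. They are morphisms of $\CC_0$ that do not depend on $Z$ and $Z'$. The same holds for inverse braidings.

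Push $\p\S$ slightly outwards, open it at the leg, and color its upward parts by $\La$ and its downward parts by $\La^*$. Replace its self-crossings, its cups and caps, and its two ends by coupons. Color these by the four morphisms above, the duality maps of $\La$ in $\DD$, and $\pi,\iota^*$, respectively. The self-crossings lie outside the projection of $\S$, so the result is a $\CC_0$-colored ribbon graph $\Gamma$ disjoint from $\S$. It does not depend on $s$, and by construction $\varphi_\S(s)=\RT(\Gamma\cup s)$ in $\CC_0$.

Finally, decompose the color of each edge of $\Gamma$ into summands $Z\ot\C_\la$ with $Z\in\EE$, up to parity. Then $\Gamma$ becomes a sum of graphs, each of which is an $\EE$-colored graph superimposed with a graph colored by lines. These lines braid trivially with $\EE$, so the second graph contributes a scalar independent of $s$.
\end{proof}

We define $\omega(\S)\in\Sk(\S)$ to be the class of $w$. By the definition of $\Sk(\S)$, it is determined by $\varphi_\S$. It is therefore an isotopy invariant, by Lemmas \ref{lem:inv} and \ref{lem:base}.

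\subsection{The main proposition}
A \emph{$(k,l)$-shuffle} is a positive braid on $k+l$ strands in which any two strands cross at most once, and every crossing is between one of the first $k$ strands and one of the last $l$. The first $k$ strands then pass over the others.

\begin{proposition}\label{prop:main}
Let $x\in X(Z_1)\ot\dots\ot X(Z_k)$ and $y\in X(Z'_1)\ot\dots\ot X(Z'_l)$ have degree zero, and let $\sigma$ be a $(k,l)$-shuffle. Then
$$\e\mu\,\sigma(x\ot y)=\sigma\big(\e\mu(x)\ot\e\mu(y)\big).$$
\end{proposition}

\begin{proof}
In the positive braid $\sigma(\hf_k\ot\hf_l)$, any two strands cross at most once. Hence
$$\hf_{k+l}=\sigma\,(\hf_k\ot\hf_l)\,\sigma',$$
where $\sigma'$ is a positive braid in which exactly the remaining pairs of strands cross, once each. Every such pair consists of a strand of the first group and a strand of the second. At the top of $\sigma'$ the first group is on the left. So at every crossing of $\sigma'$, the strand of the second group goes from the lower left to the upper right, and it is the overcrossing strand. The same strand is the overcrossing one in $\sigma'^{-1}$.

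Put $x'=\hf_k^{-1}x$ and $y'=\hf_l^{-1}y$. Both have degree zero. By Lemma \ref{lem:half},
$$\e\mu\,\sigma(x\ot y)=\hf_{k+l}\,\e^{\ot(k+l)}\,\hf_{k+l}^{-1}\,\sigma(x\ot y)=\hf_{k+l}\,\e^{\ot(k+l)}\,\sigma'^{-1}(x'\ot y').$$
Expand $\Theta^{-1}$ by degree at each crossing of $\sigma'^{-1}$. Its factor in $U^+$ always acts on a strand of the second group. So every term raises the total degree carried by this group, initially zero, by a nonnegative integer. But $\e^{\ot(k+l)}$ kills a tensor of homogeneous vectors unless all of them have degree zero. Only the degree zero part of each $\Theta^{-1}$ can therefore contribute, and we may replace $c$ by $c^0$ in $\sigma'^{-1}$.

Since $\e$ is $U_0$-linear, it commutes with $c^0$. The expression becomes
$$\hf_{k+l}\,\sigma'^{-1}\big(\e^{\ot k}x'\ot\e^{\ot l}y'\big)=\sigma\big(\hf_k\e^{\ot k}x'\ot\hf_l\e^{\ot l}y'\big).$$
By Lemma \ref{lem:half} again, $\hf_k\e^{\ot k}x'=\e\mu(x)$ and $\hf_l\e^{\ot l}y'=\e\mu(y)$.
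\end{proof}

\subsection{Proof of Theorems \ref{thm:skein} and \ref{thm:ado}}
Part (a) of Theorem \ref{thm:skein} is Proposition \ref{prop:seifert} combined with Lemma \ref{lem:omega}.

For part (b), let $T_i$ be the closure of $\S_i\setminus D$. It is attached to $D$ along $k$ legs. Make the sphere $\p B_1$ the plane of the page. Draw $D$ as a rectangle with the $2k$ legs on its bottom side and a base point on its top side. After renumbering, $T_1$ lies in front of the page and $T_2$ behind it.

Compress each $T_i\cup w_i$ within its half-space so that it hangs below $D$. Then slide $T_1\cup w_1$ into a box on the left and $T_2\cup w_2$ into a box on the right. The legs now run from the two boxes to $D$ along a $(k,k)$-shuffle $\sigma$. Closing the $i$-th box alone with a rectangle gives back $\S_i\cup w_i$. Neither $T_i$ nor $\S_i$ needs to be connected.

Let $s$ be a closed net on $\S$. After an isotopy, it consists of nets $s_i$ on $T_i$, parallel strands along $\sigma$, and a net in $D$ whose value is a morphism $g$ of $\EE$ with target $\C$. The vectors $x_i=\Phi(T_i,s_i)(1)$ are $U$-invariant, so they have degree zero. By Proposition \ref{prop:main},
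\begin{equation}\label{eq:sum}
\varphi_\S(s)=g\circ\e\mu\,\sigma(x_1\ot x_2)=g\circ\sigma\big(\e\mu(x_1)\ot\e\mu(x_2)\big).
\end{equation}
Let $Z\in\EE$ be the total color of the ends of $s_i$. Any morphism $g':Z\to\C$, placed in the rectangle, closes $s_i$ to a net on $\S_i$. Since $w_i$ represents $\omega(\S_i)$,
$$g'(\e\mu(x_i))=\varphi_{\S_i}(s_i\cup g')=\langle w_i\cup s_i\cup g'\rangle=g'\big(\RT(w_i\cup s_i)(1)\big).$$
Both $\e\mu(x_i)$ and $\RT(w_i\cup s_i)(1)$ are invariant vectors of $Z$. As $\EE$ is semisimple and $g'$ is arbitrary, they are equal. Substituting in \eqref{eq:sum} gives $\varphi_\S(s)=\langle w_1\cup w_2\cup s\rangle$. This proves (b).

For the empty net we have $\varphi_\S(\emptyset)=\tp(\S,\C)$ by Proposition \ref{prop:seifert}, and \eqref{eq:sum} reads
\begin{equation}\label{eq:mult}
\tp(\S_1*\S_2,\C)=\tp(\S_1,\C)\cdot\tp(\S_2,\C).
\end{equation}
In setting (R) this is Theorem \ref{thm:ado}. \qed

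\subsection{Proof of Theorems \ref{thm:fibred} and \ref{thm:mult}}\label{subs:fibred}
We now work in (S). Let $A_\pm$ be the Hopf band whose boundary has linking number $\pm1$. Its core and its two boundary components have framing $\mp1$.

\begin{lemma}\label{lem:hopf}
We have $\omega(A_+)=\emptyset$ and $\omega(A_-)=\eta\cdot\emptyset$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:omega}, $\varphi_{A_\pm}$ respects the local relations of $\EE$. Modulo these, a closed net on an annulus is the closure of an endomorphism. By semisimplicity it is a linear combination of nets $s_Z$, each given by the core colored by a simple object $Z$. We have $\langle s_Z\rangle=\theta_Z^{\mp1}\dim_qZ$. The core is parallel to the boundary, so Proposition \ref{prop:seifert} computes $\varphi_{A_\pm}(s_Z)$ from $J_\la(\p A_\pm;\C,Z)$.

Consider a zero-framed meridian colored by $V'$, with linking number $\pm1$. On a module of highest weight $\la$ it acts by the supertrace of $K_{\pm2(\la+\rho)}$ on $V'$. Indeed, only $\HH$ contributes on the highest weight vector \cite[Proposition 2.2]{GP1}, and changing the sign amounts to dualizing $V'$. For $V'=V_\la(Z)$, (K2) shows that this supertrace is
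$$q^{\pm2(\la,\la+\rho)}\,\dim_qZ\,\prod_\beta\big(1-q^{\mp2(\la+\rho,\beta)}\big),$$
where $\beta$ runs over the odd positive roots. The two framings contribute $q^{\mp2(\la,\la+2\rho)}\theta_Z^{\mp1}$. For $\la=a\zeta$ we obtain
$$J_\la(\p A_\pm;\C,Z)=\langle s_Z\rangle\;q^{\pm ad}\prod_\beta\big(1-t^{\pm1}q^{\mp2(\rho,\beta)}\big).$$
Dividing by $q^{ad}$ gives
$$\Pi(t)=\langle s_Z\rangle\prod_\beta\big(1-tq^{-2(\rho,\beta)}\big)\ \text{ for }A_+,\qquad \Pi(t)=\langle s_Z\rangle\prod_\beta\big(t-q^{2(\rho,\beta)}\big)\ \text{ for }A_-.$$
So $\varphi_{A_+}(s_Z)=\langle s_Z\rangle$ and $\varphi_{A_-}(s_Z)=(-1)^dq^{(2\rho,2\rho_{\bar1})}\langle s_Z\rangle$.

It remains to evaluate $(2\rho,2\rho_{\bar1})=-(2\rho_{\bar1},2\rho_{\bar1})$. For $\gl(m|n)$ we have $2\rho_{\bar1}=n\sum_i\varepsilon_i-m\sum_j\delta_j$, which gives $mn(m-n)$. For $\osp(2|2n)$ we have $2\rho_{\bar1}=2n\varepsilon_1$, which gives $-4n^2$.
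\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibred}]
For a disk we have $\varphi(s)=\langle s\rangle$, so $\omega=\emptyset$. Let $\S=\S'*A_\pm$, and put $\eta_+=1$ and $\eta_-=\eta$. We claim that, for $b\in\C$,
$$\omega(\S')=b\cdot\emptyset\quad\Longleftrightarrow\quad\omega(\S)=\eta_\pm b\cdot\emptyset.$$
The direct implication is Theorem \ref{thm:skein}(b) with Lemma \ref{lem:hopf}. For the converse, let $w'$ represent $\omega(\S')$ inside its ball. Then $\eta_\pm w'$ represents $\omega(\S)$. Every closed net $s$ on $\S'$ is also a net on $\S$, so $\eta_\pm\langle w'\cup s\rangle=\eta_\pm b\langle s\rangle$. This proves the claim.

The theorem of Giroux and Goodman now gives $\omega(\S)=\eta^{\kappa(\S)}\cdot\emptyset$ for every fibre surface. The formula for $\tp(\S,W)$ follows from Theorem \ref{thm:skein}(a), because $(\p\S)_W$ has writhe zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
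For trivial $W$ the identity is \eqref{eq:mult}. Conversely, suppose that it holds for $W$. The fibre of the positive trefoil $K$ is a plumbing of two copies of $A_+$, so Theorem \ref{thm:fibred} gives
$$J^{\k}(K,W)=J^{\k}(\p A_+,W)^2.$$
Both sides are rational functions, with rational coefficients, of a fractional power of $q$, and they are regular at $1$. As $q$ is transcendental, they agree as functions. At $q=1$, the invariant $J^{\k}(L,W)$ of a link with $\ell$ components is $(\dim W)^{\ell-1}$. Hence $1=(\dim W)^2$, and $W$ is trivial.
\end{proof}

\end{document}
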